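\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[hmargin=2.5cm,vmargin=3.5cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\wt}{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Isometric dilations on noncommutative $L^p$-spaces]
{Schur multipliers and other operators on noncommutative $L^p$-spaces with an isometric dilation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
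Let $1<p\neq 2<\infty$. We prove that a unital Schur multiplier which dilates to an invertible isometry of some noncommutative $L^p$-space is absolutely dilatable. No condition on matrix norms is needed, and the dilation space need not come from a trace. We then characterize the unital dilatable operators over any normalised tracial von Neumann algebra, and we show that a general operator is dilatable if and only if it has a rigid factorisation. Two examples show that isometric and completely isometric dilations are not equivalent outside the class of unital Schur multipliers.
\end{abstract}

\maketitle

\section{Introduction}

On a classical $L^p$-space with $1<p\neq2<\infty$, the operators which dilate to an invertible isometry are known. Positive contractions do, by Akcoglu's theorem \cite{AS}, and more generally an operator has such a dilation exactly when it is dominated by a positive contraction \cite{Pe}. On noncommutative $L^p$-spaces even completely positive contractions may fail to have one, as Junge and Le Merdy showed \cite{JLM}. The purpose of this paper is to describe the operators which do, starting with Schur multipliers. We first fix some terminology.

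For a von Neumann algebra $N$, we write $L^p(N)$ for Haagerup's $L^p$-space and $\tr$ for the canonical functional on $L^1(N)$, see \cite{PX}. The letter $q$ always denotes the conjugate exponent of $p$, and adjoints refer to the duality $(\xi,\eta)\mapsto\tr(\xi\eta)$ between $L^p(N)$ and $L^q(N)$. For a projection $e\in N$ we have $L^p(eNe)=eL^p(N)e$. A \emph{density} is a positive $D\in L^1(N)$ with $\tr(D)=1$. It is \emph{faithful} if its support $s(D)$ is $1$. In that case the elements of $N$ which commute with $D$ form a von Neumann algebra $N^D$, on which $\tr(D\,\cdot)$ is a normal faithful tracial state.

An algebra with a normal semifinite faithful trace $\tau$ is called \emph{tracial}, and \emph{normalised} if $\tau(1)=1$. Its $L^p$-spaces are identified with the usual ones built from $\tau$. On $M_n$ we write $\Tr$ for the usual trace, $\tau_n=\frac1n\Tr$, and $e_{ij}$ for the matrix units. A map $V:L^p(M)\to L^p(N)$ is a complete contraction (resp.\ a complete isometry) if its entrywise extensions $L^p(M_n(M))\to L^p(M_n(N))$ are all contractive (resp.\ isometric).

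\begin{definition}\label{def dil}
Let $1\leq p<\infty$. An operator $T$ on $L^p(M)$ is \emph{$p$-dilatable} if
$$
T^k=QU^kJ,\qquad k\geq0,
$$
for some von Neumann algebra $N$, some contractions $J:L^p(M)\to L^p(N)$ and $Q:L^p(N)\to L^p(M)$, and some invertible isometry $U$ of $L^p(N)$. It is \emph{completely $p$-dilatable} if one can take $J,Q$ completely contractive and $U$ completely isometric. The dilation is called \emph{tracial} if $N$ is semifinite.
\end{definition}

The papers \cite{Du,JLM} work with tracial dilations. The next notion comes from \cite{JLM}, again with $N$ semifinite there.

\begin{definition}
Let $1<p<\infty$. A \emph{rigid factorisation} of an operator $T$ on $L^p(M)$ is a pair of isometries $V:L^p(M)\to L^p(N)$ and $S:L^q(M)\to L^q(N)$ such that $T=S^*V$, that is,
$$
\tr(T(x)y)=\tr(V(x)S(y)),\qquad x\in L^p(M),\ y\in L^q(M).
$$
It is \emph{completely rigid} if $V$ and $S$ are complete isometries.
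\end{definition}

\begin{lemma}\label{lem rigid}
Let $1<p<\infty$.
\begin{enumerate}
\item A (completely) $p$-dilatable operator has a (completely) rigid factorisation.
\item If $\tr(T(x)y)=\tr(aV(x)bS(y))$ for isometries $V,S$ and contractions $a,b\in N$, then $T$ has a rigid factorisation.
\item The operators on $L^p(M)$ with a rigid factorisation form a closed convex set.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $QJ$ is the identity, $J$ and $Q^*$ are (complete) isometries. Take $V=UJ$ and $S=Q^*$.

(2) Choose unitaries $u,v\in M_2(N)$ with $u_{11}=a$ and $v_{11}=b$, and use the isometries $u(e_{11}\otimes V(\cdot))v$ and $e_{11}\otimes S(\cdot)$.

(3) For convexity, use the isometries $t^{1/p}V_1\oplus(1-t)^{1/p}V_2$ and $t^{1/q}S_1\oplus(1-t)^{1/q}S_2$. Now let $S_k^*V_k\to T$. Taking a direct sum, we may assume that $N$ does not depend on $k$. By \cite{Ra}, the ultrapowers of $L^p(N)$ and $L^q(N)$ along a free ultrafilter are the $L^p$- and $L^q$-spaces of one von Neumann algebra, with their natural duality. The sequences $(V_k)$ and $(S_k)$ thus define a rigid factorisation of $T$.
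\end{proof}

A map $T$ on a tracial algebra $M$ is \emph{absolutely dilatable} \cite{Du,DL} if $T^k=\E U^kJ$ for all $k\geq0$, where $J$ is a normal unital trace preserving embedding of $M$ into a tracial algebra, $\E$ is the associated conditional expectation, and $U$ is a trace preserving automorphism. Extending these maps to $L^p$ gives a tracial completely isometric dilation for every $1\leq p<\infty$.

For a matrix $m=(m_{ij})_{i,j\in I}$, let $T_m:[x_{ij}]\mapsto[m_{ij}x_{ij}]$ be the associated Schur multiplier. It is absolutely dilatable if and only if
\begin{equation}\label{unitary moments}
m_{ij}=\tau(v_i^*v_j),\qquad i,j\in I,
\end{equation}
for unitaries $v_i$ of a normalised tracial algebra. This is due to Haagerup and Musat \cite{HM} for finite $I$; see \cite{Ar,DL,Ri} for the infinite case and for real symbols. Duquet \cite[Theorems 2.10 and 3.2]{Du} proved that a unital positive $T_m$ satisfies \eqref{unitary moments} as soon as it has a tracial \emph{completely} isometric dilation on the Schatten class $S^p_I$, for one $1<p\neq2<\infty$. His theorem is our starting point.

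In Section \ref{sec finite} we obtain \eqref{unitary moments}, for finite $I$, from an arbitrary isometric dilation of a unital $T_m$. Matrix norms, positivity and semifiniteness of the dilating algebra all disappear from the hypotheses. On the way we treat every unital operator over a normalised tracial algebra: it is completely $p$-dilatable if and only if it is factorisable, and $p$-dilatable if and only if it has a similar factorisation through Jordan homomorphisms. Section \ref{sec infinite} carries the result on Schur multipliers over to infinite index sets and to measure spaces.

In Section \ref{sec general} we drop unitality and prove the converse of Lemma \ref{lem rigid} (1). For $1<p\neq2<\infty$ and $M$ tracial and $\sigma$-finite, an operator on $L^p(M)$ is (completely) $p$-dilatable if and only if it has a (completely) rigid factorisation. The complete version needs no trace on $M$. It describes all completely $p$-dilatable Schur multipliers over a countable set, by the formula
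$$
m_{ij}=\tr\bigl(a_iD^{1/p}b_j^*D^{1/q}\bigr),\qquad \|a_i\|,\|b_j\|\leq1,
$$
where $D$ is a density. The closest earlier sufficient conditions that we know concern convex combinations of isometries or of Lamperti contractions \cite{FG,HLRX,HRW}.

Finally, Section \ref{sec examples} shows that the equivalence between $p$-dilatability and complete $p$-dilatability holds neither for unital trace preserving completely positive maps nor for positive Schur multipliers which are not unital.

\section{Finite Schur multipliers}\label{sec finite}

From now on $1<p\neq2<\infty$, unless we say otherwise. We begin with two consequences of the strict convexity of $L^p(N)$ and $L^q(N)$ (see \cite[Corollary 5.2]{PX}).

\begin{lemma}\label{lem convex}
Let $\xi$ be a unit vector of $L^p(N)$.
\begin{enumerate}
\item There is exactly one $\eta$ in the unit ball of $L^q(N)$ with $\tr(\xi\eta)=1$.
\item If $c\in N$ is a contraction and $\|c\xi\|_p=1$, then $c^*c\xi=\xi$.
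\end{enumerate}
\end{lemma}

\begin{proof}
Only (2) needs an argument. The operator $u=|c|+i(1-c^*c)^{1/2}$ is unitary, and the unit vector $|c|\xi$ is the midpoint of $u\xi$ and $u^*\xi$. Hence $u\xi=u^*\xi$, that is, $(1-c^*c)^{1/2}\xi=0$.
\end{proof}

The next statement is Yeadon's theorem \cite{Y}, as extended to arbitrary target algebras by Junge, Ruan and Sherman \cite[Theorem 3.1 and Proposition 3.2]{JRS}.

\begin{theorem}\label{th Yeadon}
Let $(M,\tau)$ be tracial and let $N$ be any von Neumann algebra. The isometries $V:L^p(M)\to L^p(N)$ are exactly the maps given by
$$
V(x)=wB\Phi(x),\qquad x\in M\cap L^p(M).
$$
Here $\Phi:M\to N$ is a normal injective Jordan $*$-homomorphism, $w\in N$ is a partial isometry, $B\geq0$ and $B^p$ is the operator associated by Haagerup's construction with a normal semifinite weight $\psi$ on $N$, the spectral projections of $B$ commute with $\Phi(M)$, and
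$$
w^*w=\Phi(1)=s(B),\qquad \psi\circ\Phi=\tau.
$$
Moreover $V$ is a complete isometry if and only if $\Phi$ is multiplicative.
\end{theorem}

By \cite[Theorem 3.3]{St}, a normal Jordan $*$-homomorphism $\Phi$ can be written as
\begin{equation}\label{Stormer}
\Phi=\pi+\sigma,\qquad \pi=z\Phi,\quad \sigma=(1-z)\Phi,
\end{equation}
where $z$ is a central projection of the von Neumann algebra generated by the range of $\Phi$, the map $\pi$ is a $*$-homomorphism and $\sigma$ is a $*$-antihomomorphism.

Let $N^{\op}$ be the opposite algebra. We denote by $\xi\mapsto\xi^\circ$ the canonical linear isometries of $L^r(N)$ onto $L^r(N^{\op})$, $1\leq r\leq\infty$. They reverse products and preserve $\tr$. Put $\wt N=N\oplus N^{\op}$. Passing to this algebra is a classical way of making Jordan maps multiplicative, and it applies to rigid factorisations as follows.

\begin{lemma}\label{lem double}
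Let $(M,\tau)$ be tracial and let $T$ be an operator on $L^p(M)$ with a rigid factorisation. There is an operator $\wt T$ on $L^p(\wt M)$ with a completely rigid factorisation such that
\begin{equation}\label{double}
\wt T(x,x^\circ)=\bigl(T(x),T(x)^\circ\bigr),\qquad x\in L^p(M).
\end{equation}
\end{lemma}

\begin{proof}
Write $T=S^*V$, $V=wB\Phi$ and $\Phi=\pi+\sigma$ as above. The formula
$$
\wt\Phi(x,y^\circ)=\bigl(\pi(x)+\sigma(y),\,(\pi(y)+\sigma(x))^\circ\bigr)
$$
defines a normal $*$-homomorphism $\wt M\to\wt N$. The operator $\wt B=(B,B^\circ)$ commutes with its range and has support $\wt\Phi(1)$. The corresponding weight is $\wt\psi(a,b^\circ)=\psi(a)+\psi(b)$, and for $x,y\geq0$ we have
$$
\wt\psi\bigl(\wt\Phi(x,y^\circ)\bigr)=\psi(\Phi(x))+\psi(\Phi(y))=\tau(x)+\tau(y).
$$
In particular $\wt\Phi$ is injective, and $\wt B\wt\Phi$ is a complete isometry by Theorem \ref{th Yeadon}. Since $w^*w=\Phi(1)$, so is the map $\wt V=(w,1)\wt B\wt\Phi(\cdot)(1,w^\circ)$. Explicitly,
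$$
\wt V(x,y^\circ)=\Bigl(wB\bigl(\pi(x)+\sigma(y)\bigr),\,\bigl(wB(\pi(y)+\sigma(x))\bigr)^\circ\Bigr).
$$
Thus $\wt V$ intertwines the flips $(x,y^\circ)\mapsto(y,x^\circ)$ of the two spaces, and $\wt V(x,x^\circ)=(V(x),V(x)^\circ)$.

Define $\wt S$ in the same way and set $\wt T=\wt S^*\wt V$. This operator commutes with the flip, so $\wt T(x,x^\circ)$ has the form $(x',x'^{\circ})$. Pairing with $(y,y^\circ)$ gives $2\tau(x'y)=2\tr(V(x)S(y))$ for all $y\in L^q(M)$. Hence $x'=T(x)$.
\end{proof}

For $1\leq r<\infty$, the maps $J_r(x)=2^{-1/r}(x,x^\circ)$ and $Q_r(x,y^\circ)=2^{1/r-1}(x+y)$ are contractive for the $L^r$-norms. Relation \eqref{double} gives
\begin{equation}\label{undouble}
T^k=Q_r\wt T^kJ_r,\qquad k\geq0.
\end{equation}

\begin{definition}
Let $(M,\tau)$ be normalised. An operator $T$ on $M$, or on $L^p(M)$, is \emph{Jordan factorisable} if there are a normalised $(A,\tau_A)$ and normal unital trace preserving Jordan $*$-homomorphisms $\Phi_1,\Phi_2:M\to A$ such that
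\begin{equation}\label{facto}
\tau(T(x)y)=\tau_A\bigl(\Phi_1(x)\Phi_2(y)\bigr),\qquad x,y\in M.
\end{equation}
It is \emph{factorisable} \cite{AD,HM} if $\Phi_1,\Phi_2$ can be chosen multiplicative.
\end{definition}

Such maps $\Phi_1,\Phi_2$ are isometric for every $L^r$-norm, so \eqref{facto} forces $T(M)\subset M$. By \cite[Theorem 4.4]{HM}, a map on a normalised algebra is factorisable if and only if it is absolutely dilatable.

\begin{theorem}\label{th unital}
Let $(M,\tau)$ be normalised and let $T$ be a bounded operator on $L^p(M)$ with $T(1)=1$. The following assertions are equivalent:
\begin{enumerate}
\item $T$ has a completely rigid factorisation;
\item $T$ is completely $p$-dilatable;
\item $T$ is factorisable;
\item $T$ restricts to an absolutely dilatable map on $M$.
\end{enumerate}
So are the following:
\begin{enumerate}
\item[(1$'$)] $T$ has a rigid factorisation;
\item[(2$'$)] $T$ is $p$-dilatable;
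\item[(3$'$)] $T$ is Jordan factorisable;
\item[(4$'$)] $T(M)\subset M$, and for each $1\leq r<\infty$, $T_{|M}$ extends to an operator on $L^r(M)$ with a tracial dilation.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1$'$) and write $T=S^*V$. We apply Theorem \ref{th Yeadon} to $V$ and to the isometry $y\mapsto S(y^*)^*$. As $\tau(1)=1$, the two weights are states, and we get densities $D_1,D_2$ such that
$$
V(x)=w_1D_1^{1/p}\Phi_1(x),\qquad S(y)=\Phi_2(y)D_2^{1/q}w_2^*,\qquad x,y\in M.
$$
As in \cite{Du}, we compare $V(1)$ and $S(1)$. We have $\tr(V(1)S(1))=\tau(T(1))=1$ and also $\tr(V(1)D_1^{1/q}w_1^*)=1$. Lemma \ref{lem convex} gives $w_1D_1^{1/q}=w_2D_2^{1/q}$. Both sides are polar decompositions, so $w_1=w_2$ and $D_1=D_2=:D$. With $e=s(D)=\Phi_1(1)=\Phi_2(1)$, both $\Phi_1$ and $\Phi_2$ are unital and trace preserving maps into $A=(eNe)^D$, equipped with $\tau_A=\tr(D\,\cdot)$. Moreover
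$$
\tau(T(x)y)=\tr\bigl(w_1D^{1/p}\Phi_1(x)\Phi_2(y)D^{1/q}w_1^*\bigr)=\tau_A\bigl(\Phi_1(x)\Phi_2(y)\bigr).
$$
This proves (3$'$). If $V$ and $S$ are complete isometries, so is $y\mapsto S(y^*)^*$, and $\Phi_1,\Phi_2$ are multiplicative. Hence $(1)\Rightarrow(3)$. The implications $(3)\Rightarrow(4)\Rightarrow(2)\Rightarrow(1)$ have already been mentioned.

The implications $(3')\Rightarrow(1')$ and $(4')\Rightarrow(2')\Rightarrow(1')$ are clear. Finally assume (1$'$). The operator $\wt T$ of Lemma \ref{lem double} is unital. By the first part, applied to $\wt M$ with its trace divided by $2$, it is absolutely dilatable. Then (4$'$) follows from \eqref{undouble}.
\end{proof}

The two groups of conditions differ in general, see Theorem \ref{th channel}. The main result of this section is that they coincide for Schur multipliers.

\begin{theorem}\label{th finite}
Let $m\in M_n$ satisfy $m_{ii}=1$ for all $i$. The following assertions are equivalent:
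\begin{enumerate}
\item for some $1<p\neq2<\infty$, $T_m:S^p_n\to S^p_n$ has a rigid factorisation;
\item for some $1<p\neq2<\infty$, $T_m$ is $p$-dilatable;
\item for all $1\leq p<\infty$, $T_m$ is completely $p$-dilatable, with a tracial dilation;
\item $T_m$ is absolutely dilatable;
\item $m_{ij}=\tau(v_i^*v_j)$ for some unitaries $v_1,\dots,v_n$ of a normalised tracial algebra.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(5)\Rightarrow(4)$ is \cite[Proposition 2.8 and Theorem 4.4]{HM}, and $(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$ are clear. Assume (1). By Theorem \ref{th unital} there are unital trace preserving Jordan $*$-homomorphisms $\Phi_1,\Phi_2:(M_n,\tau_n)\to(A,\tau_A)$ such that
$$
m_{ij}=n\,\tau_A\bigl(\Phi_1(e_{ij})\Phi_2(e_{ji})\bigr),\qquad 1\leq i,j\leq n.
$$
The projections $\Phi_1(e_{ii})$ and $\Phi_2(e_{ii})$ have trace $1/n$, and so has their product. Their distance in $L^2(A)$ is therefore $0$. Call them $p_i$; the $p_i$ are mutually orthogonal.

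Write $\Phi_k=\pi_k+\sigma_k$ as in \eqref{Stormer}. Then $\pi_k(e_{ij})\in p_iAp_j$ and $\sigma_k(e_{ij})\in p_jAp_i$. For $i\neq j$ it follows that
\begin{equation}\label{cross}
\pi_1(e_{ij})\sigma_2(e_{ji})=\sigma_1(e_{ij})\pi_2(e_{ji})=0.
\end{equation}
Equip $\wt A$ with the tracial state $\tau(a,b^\circ)=\frac12(\tau_A(a)+\tau_A(b))$, and embed it in a $\mathrm{II}_1$ factor $(F,\tau)$ in a trace preserving way. One may take for $F$ the free product of $\wt A$ with a free group factor. The maps
$$
\rho_k:M_n\to F,\qquad \rho_k(x)=\bigl(\pi_k(x),\sigma_k(x)^\circ\bigr),\qquad k=1,2,
$$
are non-unital $*$-homomorphisms with $\tau\circ\rho_k=\frac12\tau_n$. By \eqref{cross},
$$
m_{ij}=2n\,\tau\bigl(\rho_1(e_{ij})\rho_2(e_{ji})\bigr),\qquad i\neq j.
$$
The projections $\rho_1(e_{11})$ and $f=\rho_2(e_{11})$ both have trace $\frac1{2n}$. Since $F$ is a factor, there is $u\in F$ with $u^*u=\rho_1(e_{11})$ and $uu^*=f$. Let $\tau_f=2n\tau$ be the tracial state of $fFf$, and put
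$$
c_i=u\,\rho_1(e_{1i})\rho_2(e_{i1})\in fFf.
$$
These are contractions, and $c_i^*c_j=\rho_2(e_{1i})\rho_1(e_{ij})\rho_2(e_{j1})$. Hence
\begin{equation}\label{offdiag}
\tau_f(c_i^*c_j)=m_{ij},\qquad i\neq j.
\end{equation}

It remains to make the $c_i$ unitary without changing \eqref{offdiag}. As $fFf$ is finite, $c_i=u_i|c_i|$ with $u_i$ unitary in $fFf$. So $c_i$ is the mean of the two unitaries $u_i\bigl(|c_i|\pm\sqrt{-1}\,(f-c_i^*c_i)^{1/2}\bigr)$, which we denote by $c_i(\pm1)$. Consider the algebra of all functions $\{-1,1\}^n\to fFf$, with the trace obtained by averaging $\tau_f$, and its unitaries
$$
v_i(\varepsilon_1,\dots,\varepsilon_n)=c_i(\varepsilon_i).
$$
For $i\neq j$, independence of the coordinates shows that $v_i^*v_j$ has trace $\tau_f(c_i^*c_j)=m_{ij}$. For $i=j$ the trace is $1=m_{ii}$. This proves (5).
\end{proof}

\begin{remark}
Neither $p=2$ nor $p=1$ can be allowed in (2). Indeed there is a positive semidefinite $m\in M_4$ with unit diagonal which fails (5) \cite[Example 3.2]{HM}, whereas every unital positive $T_m$ is completely $p$-dilatable for these two values. For $p=2$ this is Sz.-Nagy's dilation theorem.

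For $p=1$, write $m_{ij}=\langle u_i\xi,u_j\xi\rangle$ with a unit vector $\xi\in\C^n$ and unitaries $u_i\in M_n$. Let $H=\bigotimes_\Z(\C^n,\xi)$, let $P$ be the projection onto the vector $\bigotimes_\Z\xi$, let $s$ be the shift on $H$, and let $u_i$ act on the factor of index $0$. With $u=\sum_ie_{ii}\otimes u_is$, the maps $J(x)=x\otimes P$, $U(z)=uzu^*$ and $Q=\mathrm{id}\otimes\Tr$ satisfy $QU^kJ(e_{ij})=m_{ij}^ke_{ij}$. They are also completely positive, so the value $p=1$ has to be excluded from \cite[Remark 2.11]{Du}.
\end{remark}

\section{Discrete and measurable Schur multipliers}\label{sec infinite}

Let $I$ be any set. For $F\subset I$ we write $m_F=(m_{ij})_{i,j\in F}$.

\begin{theorem}\label{th discrete}
Let $m=(m_{ij})_{i,j\in I}$ satisfy $m_{ii}=1$ for all $i$. The following assertions are equivalent:
\begin{enumerate}
\item for some $1<p\neq2<\infty$ and every finite $F\subset I$, $T_{m_F}:S^p_F\to S^p_F$ has a rigid factorisation;
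\item for some $1<p\neq2<\infty$, $T_m$ is a $p$-dilatable operator on $S^p_I$;
\item for all $1\leq p<\infty$, $T_m$ is completely $p$-dilatable, with a tracial dilation;
\item $T_m$ is an absolutely dilatable map on $B(\ell^2_I)$;
\item $m$ has the form \eqref{unitary moments}.
\end{enumerate}
\end{theorem}

\begin{proof}
For $(5)\Rightarrow(4)$ see \cite[Theorem 3.2]{Du}, where it is traced back to \cite{Ar}. The implications $(4)\Rightarrow(3)\Rightarrow(2)$ are clear. Restricting a rigid factorisation of $T_m$ to $S^p_F$ and $S^q_F$ gives $(2)\Rightarrow(1)$.

For $(1)\Rightarrow(5)$ we use an ultraproduct, as in \cite{Du}. For each finite $F$, Theorem \ref{th finite} represents $m_F$ by unitaries $(v_{i,F})_{i\in F}$ of a normalised algebra $A_F$. Put $v_{i,F}=1$ for $i\notin F$. Choose an ultrafilter on the set of finite subsets of $I$ which contains $\{F:i\in F\}$ for every $i$. In the tracial ultraproduct of the $A_F$, the unitaries $v_i=(v_{i,F})_F$ satisfy \eqref{unitary moments}.
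\end{proof}

Now let $\Omega$ be a $\sigma$-finite measure space with $L^2(\Omega)$ separable. For $\varphi\in L^\infty(\Omega^2)$, let $T_\varphi$ be the multiplication of integral kernels by $\varphi$. We use two results from \cite{DL}. First, $T_\varphi$ extends to a normal positive map on $B(L^2(\Omega))$ if and only if $\varphi(s,t)=\langle\alpha(t),\alpha(s)\rangle$ almost everywhere, for a bounded measurable function $\alpha$ with values in a separable Hilbert space \cite[Section 4]{DL}. In that case $T_\varphi(1)$ is the multiplication by $\|\alpha(\cdot)\|^2$. Second, $T_\varphi$ is absolutely dilatable if $\varphi(s,t)=\tau(d(s)^*d(t))$ almost everywhere, for a $w^*$-measurable function $d$ with values in the unitaries of a normalised algebra with separable predual \cite[Theorem 1.1]{DL}.

\begin{theorem}
Let $T_\varphi$ be a unital positive Schur multiplier on $B(L^2(\Omega))$ and let $1<p\neq2<\infty$. Then $T_\varphi$ is $p$-dilatable on $S^p(L^2(\Omega))$ if and only if it is absolutely dilatable.
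\end{theorem}

\begin{proof}
Assume that $T_\varphi$ is $p$-dilatable. Let $Z$ be the essential range of $\alpha$; it consists of unit vectors. Take distinct $z_1,\dots,z_n\in Z$. For small $\varepsilon>0$ there are disjoint sets $\Omega_i$ of finite positive measure with $\|\alpha-z_i\|<\varepsilon$ on $\Omega_i$. Their normalised indicator functions define an isometry $\kappa:\C^n\to L^2(\Omega)$.

The map $x\mapsto\kappa^*T_\varphi(\kappa x\kappa^*)\kappa$ on $S^p_n$ inherits a rigid factorisation from $T_\varphi$. It is the Schur multiplier whose $(i,j)$ entry is the mean of $\varphi$ on $\Omega_i\times\Omega_j$, and this mean tends to $\langle z_j,z_i\rangle$ as $\varepsilon\to0$. By Lemma \ref{lem rigid} (3), the matrix $(\langle z',z\rangle)_{z,z'\in Z}$ satisfies condition (1) of Theorem \ref{th discrete}. Hence $\langle z',z\rangle=\tau(v_z^*v_{z'})$ for some unitaries $v_z$.

The map $z\mapsto v_z$ is isometric for the $L^2$-norm. So the $v_z$ generate an algebra with separable predual, and $d(s)=v_{\alpha(s)}$ is defined almost everywhere and $w^*$-measurable. Thus $T_\varphi$ is absolutely dilatable. The converse is clear.
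\end{proof}

\section{General case}\label{sec general}

By an \emph{expected inclusion} we mean a unital inclusion $M\subset A$ of von Neumann algebras together with a normal faithful conditional expectation $\E:A\to M$. It induces completely isometric inclusions $L^r(M)\subset L^r(A)$, $1\leq r<\infty$, which send $\varphi^{1/r}$ to $(\varphi\circ\E)^{1/r}$ for $\varphi\in M_*^+=L^1(M)_+$. They respect products and $\tr$, and they are transitive when expectations are composed. The adjoint of $L^q(M)\subset L^q(A)$ is a completely contractive $M$-bimodule projection $L^p(A)\to L^p(M)$, again denoted by $\E$. It satisfies $\E(ax)=\E(a)x$ for $a\in A$ and $x\in L^p(M)$. See \cite[Section 2]{JX}.

\begin{theorem}[{\cite[Theorem 2]{JRS}}]\label{th JRS}
Let $V:L^p(M)\to L^p(N)$ be a complete isometry, with $M$ and $N$ arbitrary. There are a projection $e\in N$, an expected inclusion of $M$ in $eNe$ and a partial isometry $w\in N$ such that $V(x)=w\,\iota(x)$, where $\iota:L^p(M)\to eL^p(N)e$ is the induced inclusion.
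\end{theorem}

In \cite{JRS} this is stated with a normal conditional expectation from $N$ onto a copy of $M$. Its support $e$ commutes with that copy, and cutting down by $e$ gives the above form.

We also need amalgamated free products, see \cite[Section 2]{U1}.

\begin{theorem}\label{th free}
Let $(M\subset A_k,\E_k)$ be a countable family of expected inclusions, with $M$ $\sigma$-finite. Up to isomorphism there is a unique expected inclusion $(M\subset\mathcal A,\E)$ such that $\mathcal A$ is generated by copies of the $A_k$ containing $M$, $\E$ extends every $\E_k$, and $\E(x_1\cdots x_l)=0$ whenever $x_j\in\ker\E_{k_j}$ and $k_j\neq k_{j+1}$ for all $j$. For every set $F$ of indices, there is a normal faithful conditional expectation $\E_F$ of $\mathcal A$ onto the algebra generated by $M$ and the $A_k$, $k\in F$, such that $\E\circ\E_F=\E$.
\end{theorem}

If $k\notin F$, freeness shows that $\E_F$ vanishes on $\ker\E_k$, so $\E_F=\E$ on $A_k$. Since $A_kD^{1/p}$ is dense in $L^p(A_k)$ for any faithful density $D\in L^1(M)$, we obtain
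\begin{equation}\label{square}
\E_F(\xi)=\E(\xi),\qquad \xi\in L^p(A_k),\ k\notin F.
\end{equation}

We can now prove the general characterization. The $2\times2$ matrix construction in the proof is adapted from Ueda's approach to HNN extensions \cite{U2}. Amalgamated free products were used to dilate Markov maps in \cite{AD,HM}.

\begin{theorem}\label{th general}
Let $M$ be a $\sigma$-finite von Neumann algebra, let $1<p\neq2<\infty$ and let $T$ be a bounded operator on $L^p(M)$. The following assertions are equivalent:
\begin{enumerate}
\item $T$ is completely $p$-dilatable;
\item $T$ has a completely rigid factorisation;
\item there are an expected inclusion $(M\subset A,\E)$ and contractions $a,b\in A$ such that
$$
T(x)=\E(axb),\qquad x\in L^p(M).
$$
\end{enumerate}
If $M$ is also semifinite, then $T$ is $p$-dilatable if and only if it has a rigid factorisation.
\end{theorem}

\begin{proof}
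Lemma \ref{lem rigid} gives $(1)\Rightarrow(2)$.

Assume (2). Theorem \ref{th JRS}, applied for $p$ and for $q$, provides expected inclusions $(M\subset e_kNe_k,\E_k)$, $k=1,2$, and contractions $w_1,w_2\in N$ such that
$$
\tr(T(x)y)=\tr\bigl(w_1\iota_1(x)w_2\iota_2(y)\bigr),\qquad x\in L^p(M),\ y\in L^q(M).
$$
We enlarge the algebra so as to make the two copies of $M$ conjugate. Let $e=\diag(e_1,e_2)$ and $P=eM_2(N)e$. The diagonal embedding of $M\oplus M$ in $P$ is an expected inclusion, for the expectation $[z_{kl}]\mapsto(\E_1(z_{11}),\E_2(z_{22}))$. The contractions $a'=e(e_{21}\otimes w_1)e$ and $b'=e(e_{12}\otimes w_2)e$ of $P$ satisfy
\begin{equation}\label{linking}
\tr(T(x)y)=\tr\bigl(a'\,(x,0)\,b'\,(0,y)\bigr).
\end{equation}
The diagonal embedding of $M\oplus M$ in $M_2(M)$ is also an expected inclusion, for the projection onto the diagonal. Let $R$ be the free product of $P$ and $M_2(M)$ amalgamated over $M\oplus M$, and let $t_{kl}\in R$ be the matrix units of $M_2(M)$. By transitivity, the copies of $L^r(M\oplus M)$ in $L^r(R)$ obtained through $P$ and through $M_2(M)$ are the same. So \eqref{linking} holds in $L^1(R)$, and in $L^q(R)$ we have $(0,y)=t_{21}(y,0)t_{12}$.

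Put $A=t_{11}Rt_{11}$ and identify $M$ with $M\oplus0\subset A$. The expectation of $R$ onto $M\oplus M$ restricts to a normal faithful conditional expectation $\E:A\to M$. Since $a'\in t_{22}Rt_{11}$ and $b'\in t_{11}Rt_{22}$, the contractions $a=t_{12}a'$ and $b=b't_{21}$ lie in $A$. Now \eqref{linking} reads $\tr(T(x)y)=\tr(axby)$, which is (3).

Assume (3). Let $(\mathcal A,\E)$ be the free product over $M$ of copies $A_k$, $k\in\Z$, of $A$, and let $a_k,b_k\in A_k$ be the copies of $a,b$. By uniqueness in Theorem \ref{th free}, there is an automorphism $\alpha$ of $\mathcal A$ which shifts each $A_k$ onto $A_{k+1}$, fixes $M$ and satisfies $\E\circ\alpha=\E$. It induces an invertible complete isometry $\alpha$ of $L^p(\mathcal A)$, which is compatible with products and fixes $L^p(M)$. For $x\in L^p(M)$ put $W_0(x)=x$ and
$$
W_k(x)=a_0a_1\cdots a_{k-1}\,x\,b_{k-1}\cdots b_1b_0,\qquad k\geq1.
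$$
Take $F=\{0,\dots,k-2\}$. By \eqref{square}, $\E_F(a_{k-1}xb_{k-1})=T(x)$. The bimodule property then gives $\E_F(W_k(x))=W_{k-1}(T(x))$. By induction,
\begin{equation}\label{powers}
\E(W_k(x))=T^k(x),\qquad k\geq0.
\end{equation}

To pass from contractions to unitaries we use Sch\"affer's matrices. Let $N=B(\ell^2_\Z)\overline\otimes\mathcal A$. For a contraction $c\in\mathcal A$, let $\hat c\in N$ be the matrix with entries
$$
\begin{pmatrix}\hat c_{0,-1}&\hat c_{0,0}\\ \hat c_{1,-1}&\hat c_{1,0}\end{pmatrix}
=\begin{pmatrix}(1-cc^*)^{1/2}&c\\-c^*&(1-c^*c)^{1/2}\end{pmatrix},
\qquad \hat c_{j+1,j}=1\quad(j\neq-1,0),
$$
and $0$ elsewhere. It is unitary and lower triangular. Define
$$
J(x)=e_{00}\otimes x,\qquad U(\xi)=\hat a_0\,(\mathrm{id}\otimes\alpha)(\xi)\,\hat b_0,\qquad Q(\xi)=\E(\xi_{00}).
$$
Then $J$ and $Q$ are complete contractions, $U$ is an invertible complete isometry of $L^p(N)$, and
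$$
U^kJ(x)=\hat a_0\cdots\hat a_{k-1}\,(e_{00}\otimes x)\,\hat b_{k-1}\cdots\hat b_0.
$$
Diagonal entries are multiplicative on lower triangular matrices, so the $(0,0)$ entry of this element is $W_k(x)$. By \eqref{powers}, $QU^kJ=T^k$. This proves (1).

Finally let $M$ be semifinite and let $T$ have a rigid factorisation. The operator $\wt T$ of Lemma \ref{lem double} is completely $p$-dilatable by the first part. By \eqref{undouble} with $r=p$, $T$ is $p$-dilatable. The converse is Lemma \ref{lem rigid} (1).
\end{proof}

\begin{corollary}
Let $M$ be tracial and $\sigma$-finite. Products and convex combinations of (completely) $p$-dilatable operators on $L^p(M)$ are (completely) $p$-dilatable.
\end{corollary}

\begin{proof}
The convexity argument of Lemma \ref{lem rigid} also applies to complete isometries, which settles convex combinations. If $T_k=\E_k(a_k\cdot b_k)$ for $k=1,2$, then \eqref{square} gives $T_1T_2(x)=\E(a_1a_2xb_2b_1)$ in the amalgamated free product. If $T_1,T_2$ are only $p$-dilatable, apply this to $\wt T_1,\wt T_2$ and note that $(T_1T_2)^k=Q_p(\wt T_1\wt T_2)^kJ_p$.
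\end{proof}

\begin{corollary}\label{cor Schur}
Let $I$ be countable and let $m=(m_{ij})_{i,j\in I}$ be any complex matrix. Then $T_m$ is a completely $p$-dilatable operator on $S^p_I$ if and only if there are a von Neumann algebra $N$, a faithful density $D\in L^1(N)$ and contractions $a_i,b_i\in N$ such that
\begin{equation}\label{p moments}
m_{ij}=\tr\bigl(a_iD^{1/p}b_j^*D^{1/q}\bigr),\qquad i,j\in I.
\end{equation}
\end{corollary}

\begin{proof}
The expected inclusions of $B(\ell^2_I)$ are the algebras $B(\ell^2_I)\overline\otimes N$ with $\E=\mathrm{id}\otimes\tr(D\,\cdot)$, for a faithful density $D$. The induced inclusion of $S^r_I$ is $x\mapsto x\otimes D^{1/r}$. If $T_m=\E(a\cdot b)$, then
$$
m_{ij}=\Tr(T_m(e_{ij})e_{ji})=\tr\bigl(a_{ii}D^{1/p}b_{jj}D^{1/q}\bigr),
$$
which has the form \eqref{p moments}. Conversely, \eqref{p moments} gives $T_m=\E(a\cdot b)$ with $a=\diag(a_i)$ and $b=\diag(b_j^*)$.
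\end{proof}

\begin{remark}
Theorem \ref{th general} would be false if only tracial dilations were allowed. Let $d=\diag(s,t)$ with $0<s<t$ and $s^p+t^p=1$, and let $T(x)=x_{11}d$ on $S^p_2$. The maps $x\mapsto x\otimes d$ and $y\mapsto e_{11}\otimes y$ form a completely rigid factorisation of $T$ through $M_4$. Suppose that $(J,U,Q)$ is a dilation of $T$ on a tracial space $L^p(N,\tau)$. The contraction $Q$ sends the unit vectors $UJ(e_{11})$ and $J(d)$ to the unit vector $d$, so they are equal by strict convexity.

For real $\theta$ and $\xi\in L^p(N,\tau)$, let $\nu_\theta(\xi)$ be the norm of the functional $z\mapsto\tau(z|\xi|^{p+i\theta})$ on the centre of $N$. By \cite{Sh,Y}, $U=wB\Phi$ with $w$ unitary, $\Phi$ a Jordan automorphism, $B$ affiliated with the centre and $\tau(B^p\Phi(\cdot))=\tau$. For central $z$ this gives
$$
\tau\bigl(\Phi(z)|U\xi|^{p+i\theta}\bigr)=\tau\bigl(z\,\Phi^{-1}(B^{i\theta})|\xi|^{p+i\theta}\bigr),
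$$
so $\nu_\theta\circ U=\nu_\theta$. Next write $J=w'B'\Phi'$ by Yeadon's theorem. The projections $\Phi'(e_{11})$ and $\Phi'(e_{22})$ are exchanged by $\Phi'(e_{12}+e_{21})$, which commutes with $B'$. Hence
$$
\nu_\theta(J(e_{11}))=\nu_\theta(J(d))=|s^{p+i\theta}+t^{p+i\theta}|\,\nu_\theta(J(e_{11})).
$$
For small $\theta\neq0$ we have $\nu_\theta(J(e_{11}))>0$ and $|s^{p+i\theta}+t^{p+i\theta}|<1$, a contradiction.
\end{remark}

\section{Counterexamples}\label{sec examples}

By Theorem \ref{th finite}, a $p$-dilatable unital Schur multiplier is completely $p$-dilatable. We first show that this does not extend to all unital maps.

\begin{theorem}\label{th channel}
There is a unital trace preserving completely positive map $T:M_4\to M_4$ which has a tracial dilation for every $1\leq p<\infty$, and which is not completely $p$-dilatable for any $1<p\neq2<\infty$.
\end{theorem}

\begin{proof}
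The skew-symmetric matrix
$$
C=\begin{pmatrix}0&1&1&1\\-1&0&1&-1\\-1&-1&0&1\\-1&1&-1&0\end{pmatrix}
$$
satisfies $C^2=-3$, so $1+iC/\sqrt3$ is twice a projection of rank $2$. It is therefore the Gram matrix of four unit vectors $\xi_k\in\C^2$ (the usual tetrahedral frame), and the projections $P_k=\xi_k\xi_k^*$ have sum $2$. Identify $M_4$ with $M_2\otimes M_2$ and put
$$
T(x)=\frac12\sum_{k=1}^4\Tr\bigl(x(P_k\otimes1)\bigr)e_{kk}.
$$
This map is unital, trace preserving and completely positive. By Theorem \ref{th unital}, it suffices to show that it is Jordan factorisable and not factorisable.

For $k\neq l$ the number $\langle\xi_k,\xi_l\rangle$ is purely imaginary. Hence the vectors $\zeta_k=2^{-1/2}(\xi_k,\overline{\xi_k})$ form an orthonormal basis of $\C^2\oplus\C^2$. On $(\C^2\oplus\C^2)\otimes\C^2$, consider the Jordan representation $\Phi(x)=x\oplus x^t$ of $M_4$ and the representation $\rho(e_{kl})=\zeta_k\zeta_l^*\otimes1$. Then
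$$
\tau_8\bigl(\Phi(x)\rho(e_{kk})\bigr)=\tfrac18\Tr\bigl(x(P_k\otimes1)\bigr)=\tau_4(T(x)e_{kk}).
$$
Let $A$ be the algebra of $M_8$-valued functions on the set of diagonal sign matrices $\delta\in M_4$, with the averaged trace. The maps $\Phi_1(x)(\delta)=\Phi(x)$ and $\Phi_2(y)(\delta)=\rho(\delta y\delta)$ satisfy \eqref{facto}.

Suppose now that \eqref{facto} holds with $*$-homomorphisms $\Phi_1,\Phi_2$. We may write $A=M_2\otimes B$ with $(B,\tau_B)$ normalised and $\Phi_1(x\otimes1)=x\otimes1$ for $x\in M_2$. The projections $q_k=\Phi_2(e_{kk})$ satisfy
$$
\tau_A\bigl((P_k\otimes1)q_k\bigr)=\tau_4\bigl(T(P_k\otimes1)e_{kk}\bigr)=\tfrac14=\tau_A(q_k).
$$
So $q_k\leq P_k\otimes1$, which means that $q_k=P_k\otimes r_k$ for a projection $r_k\in B$ of trace $\frac12$. For $k\neq l$ we have $q_kq_l=0$ and $P_kP_l\neq0$, whence $r_kr_l=0$. But $B$ cannot contain four orthogonal projections of trace $\frac12$.
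\end{proof}

Unitality cannot be dropped either.

\begin{theorem}\label{th nonunital}
For every $1<p\neq2<\infty$ there is a finite positive semidefinite matrix $m$ such that $T_m$ is $p$-dilatable and not completely $p$-dilatable.
\end{theorem}

\begin{proof}
By Theorem \ref{th general}, both properties pass to adjoints, with $q$ in place of $p$. As $T_m^*=T_{m^t}$, we may assume that $p<2$.

\smallskip
\emph{Step 1: the matrix.} Fix an integer $k$ with $p(k+1)<qk$, and let $d=2k+15$. In $M_d$ choose mutually orthogonal diagonal projections $P$ of rank $k+1$, $P'$ of rank $k$, and $P_1,\dots,P_4$, $Y_1,\dots,Y_6$, $Z_1,\dots,Z_4$ of rank one. Put
$$
\begin{array}{lll}
r_i=P_i+Y_i+Z_i,\quad& l_i=P_3+P_4+Z_i,\quad& i=1,2,\\
r_i=P_1+P_2+Z_i,& l_i=P_i+Y_i+Z_i,& i=3,4,\\
r_i=P,& l_i=P'+Y_i,& i=5,6.
\end{array}
$$
With $\Gamma=\{1,2\}\times\{3,4\}$, we have
\begin{equation}\label{overlaps}
r_5r_6=P,\quad l_5l_6=P',\qquad r_ir_j=P_i,\quad l_il_j=P_j\quad\text{for }(i,j)\in\Gamma.
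\end{equation}
As $r_i$ and $l_i$ have the same rank, there are real partial isometries $g_1,\dots,g_6\in M_d$ with $g_i^*g_i=1-r_i$ and $g_ig_i^*=1-l_i$.

Choose a finite set $W$ of unitaries of $M_d$ which contains the identity $w_0$, spans $M_d$, and is such that $\overline u\otimes u$ lies in the span of $\{\overline w\otimes w:w\in W\}$ for every unitary $u$. Let $I=W\sqcup\{1,\dots,6\}$ and $g_w=w$ for $w\in W$. Let $s$ be the $I\times I$ matrix defined by
$$
(s_{ij})_{1\leq i,j\leq4}=\frac1d\begin{pmatrix}1&H\\H&1\end{pmatrix},\qquad
H=\frac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},
$$
by $s_{ij}=\gamma:=(k+1)^{1/p}k^{1/q}/d$ for $i,j\in\{5,6\}$, and by $s_{ij}=0$ otherwise. Let $s^0$ be the same matrix with $H$ replaced by $0$. We define
$$
m_{ij}=\tau_d(g_ig_j^*)+s_{ij},\qquad i,j\in I.
$$
This is a sum of two positive semidefinite matrices.

Given a faithful density $D\in L^1(N)$, we will write $\phi=\tr(D\,\cdot)$ and
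$$
\langle x,y\rangle=\tr\bigl(xD^{1/p}y^*D^{1/q}\bigr),\qquad x,y\in N.
$$
This is an inner product, with $\langle x,x\rangle=\|D^{1/(2q)}xD^{1/(2p)}\|_2^2\leq\|x\|^2$. If $y\in N^D$, then $\langle x,y\rangle=\phi(xy^*)$.

\smallskip
\emph{Step 2: $T_m$ is $p$-dilatable.} Let $\mathcal C$ be the span of $P$, $P'$ and $1-P-P'$. We regard it both as a subalgebra of $M_d$, with the trace preserving expectation, and as the diagonal of $M_2\oplus\C$. Let $(N_0,\E)$ be the free product of these two algebras over $\mathcal C$. Let $N=N_0\oplus N_0$ contain $N_0$ diagonally, let $\varepsilon=(1,-1)$, and let $D$ be the density of the state $\phi(x,y)=\frac12\tau_d(\E(x+y))$. Then $M_d$ and $\varepsilon$ lie in $N^D$, and $\varepsilon N_0$ is orthogonal to $N_0$.

Let $c$ be the matrix unit of $M_2$ with $c^*c=P$ and $cc^*=P'$. By freeness, $c$ is orthogonal to $M_d$. A computation in $M_2\oplus\C$ gives $\langle c,c\rangle=\tau_d(P)^{1/p}\tau_d(P')^{1/q}=\gamma$. Define partial isometries of $N$ by
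$$
a_w=w,\quad a_w'=\overline w,\qquad a_i=a_i'=g_i+\varepsilon Z_i\quad(1\leq i\leq4),\qquad a_i=a_i'=g_i+c\quad(i=5,6).
$$
Since $g_1,\dots,g_6$ are real, we obtain
\begin{equation}\label{main terms}
\langle a_i,a_j\rangle=\langle a_j',a_i'\rangle=\tau_d(g_ig_j^*)+s^0_{ij},\qquad i,j\in I.
\end{equation}

For $(i,j)\in\Gamma$, let $u_{ji}\in M_d$ be the matrix unit with initial projection $P_i$ and final projection $P_j$. Let $X\in M_I(M_d)$ have entries
$$
X_{ji}=d\,s_{ij}\,u_{ji},\qquad X_{ij}=u_{ji},\qquad (i,j)\in\Gamma,
$$
and $0$ elsewhere. The entries of the first kind act as $H$ between two planes. Those of the second kind send four further basis vectors to four further basis vectors. So $X$ is a partial isometry. For all $i,j\in I$,
\begin{equation}\label{cross terms}
\langle X_{ji},X_{ij}\rangle=s_{ij}-s^0_{ij}.
\end{equation}
By the choice of $r_i$ and $l_i$ we also have $a_i^*X_{ij}=0$ and $X_{ij}a_j^*=0$ for all $i,j\in I$, and the same holds for $a'$. Hence
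$$
\Lambda=\begin{pmatrix}\diag(a_i)&X\\X&\diag(a_i')\end{pmatrix}\in M_2(M_I(N))
$$
is a partial isometry. The maps $V(x)=2^{-1/p}(x\oplus x^t)\otimes D^{1/p}$ and $S(y)=2^{-1/q}(y\oplus y^t)\otimes D^{1/q}$ are isometries on $S^p_I$ and $S^q_I$. By Lemma \ref{lem rigid} (2), the operator $T'$ given by $\Tr(T'(x)y)=\tr(\Lambda V(x)\Lambda^*S(y))$ has a rigid factorisation. By \eqref{main terms} and \eqref{cross terms},
$$
\Tr(T'(e_{ij})e_{ji})=\tfrac12\bigl(\langle a_i,a_j\rangle+\langle a_j',a_i'\rangle+\langle X_{ji},X_{ij}\rangle+\langle X_{ij},X_{ji}\rangle\bigr)=m_{ij}.
$$
So $T_m$ is the average of the maps $x\mapsto\delta\,T'(\delta x\delta')\,\delta'$ over all diagonal sign matrices $\delta,\delta'$. By Lemma \ref{lem rigid} (3) and Theorem \ref{th general}, it is $p$-dilatable.

\smallskip
\emph{Step 3: $T_m$ is not completely $p$-dilatable.} Otherwise Corollary \ref{cor Schur} gives a new pair $(N,D)$ and contractions $a_i,b_i\in N$ with $m_{ij}=\langle a_i,b_j\rangle$.

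Let $w\in W$. As $m_{ww}=1$, the Cauchy--Schwarz inequality gives $a_w=b_w$ and $\langle a_w,a_w\rangle=1$. By H\"older's inequality, $\|a_wD^{1/p}\|_p=\|a_w^*D^{1/q}\|_q=1$, so $a_w$ is unitary by Lemma \ref{lem convex} (2). By Lemma \ref{lem convex} (1), $a_wD^{1/p}a_w^*=D^{1/p}$, so $a_w\in N^D$. After multiplying all $a_i$ and $b_i$ on the left by $a_{w_0}^*$, we may assume that $a_{w_0}=1$.

Since $\langle a_w,a_{w'}\rangle=\tau_d(ww'^*)$, there is a unital linear map $\Phi:M_d\to N^D$ with $\Phi(w)=a_w$ and $\langle\Phi(x),\Phi(y)\rangle=\tau_d(xy^*)$. The expression $\Phi(u)^*\Phi(u)-\tau_d(u^*u)1$ is linear in $\overline u\otimes u$. It vanishes on $W$, hence for every unitary $u$. Take $u=e^{ith}$ with $h=h^*$. The terms of order $1$ and $2$ in $t$ give $\Phi(h)^*=\Phi(h)$ and $\Phi(h^2)=\Phi(h)^2$. So $\Phi$ is a Jordan $*$-homomorphism. Write $\Phi=\pi+\sigma$ as in \eqref{Stormer}. As $\phi$ is tracial on $N^D$, there is $\lambda\in[0,1]$ with $\phi\circ\pi=\lambda\tau_d$ and $\phi\circ\sigma=(1-\lambda)\tau_d$.

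For $1\leq i\leq6$, the element $G_i=\Phi(g_i)$ is a partial isometry, and
$$
E_i:=1-G_i^*G_i=\pi(r_i)+\sigma(l_i),\qquad F_i:=1-G_iG_i^*=\pi(l_i)+\sigma(r_i).
$$
The values of $m_{iw}$ and $m_{wi}$ show that $a_i-G_i$ and $b_i-G_i$ are orthogonal to $\Phi(M_d)$. Therefore $s_{ij}=\langle a_i-G_i,b_j-G_j\rangle$, and $\phi(a_iG_i^*)=\phi(G_i^*G_i)$. As $G_i\in N^D$, the last equality gives
$$
\phi\bigl(|a_iG_i^*G_i-G_i|^2\bigr)\leq2\phi(G_i^*G_i)-2\operatorname{Re}\phi(a_iG_i^*)=0.
$$
Thus $a_iG_i^*G_i=G_i$. Since $a_i$ is a contraction, it follows that $a_i^*G_i=G_i^*G_i$, and then $a_i-G_i=F_ia_iE_i$. The same holds for $b_i$, so
\begin{equation}\label{defects}
s_{ij}=\tr\bigl(a_i\,E_iE_jD^{1/p}\,b_j^*\,F_jF_iD^{1/q}\bigr),\qquad1\leq i,j\leq6.
\end{equation}

Take $(i,j)=(5,6)$. By \eqref{overlaps}, $E_5E_6=\pi(P)+\sigma(P')$ and $F_6F_5=\pi(P')+\sigma(P)$. H\"older's inequality in \eqref{defects} yields
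\begin{equation}\label{orientation}
d\gamma\leq(k+\lambda)^{1/p}(k+1-\lambda)^{1/q}.
\end{equation}
Because $p(k+1)<qk$, the right-hand side is strictly increasing in $\lambda\in[0,1]$, and it equals $d\gamma$ at $\lambda=1$. So $\lambda=1$ and $\sigma=0$.

Put $\Pi_i=\pi(P_i)$, so that $\phi(\Pi_i)=1/d$. For $(i,j)\in\Gamma$, \eqref{overlaps} and \eqref{defects} now give
$$
s_{ij}=\tr\bigl((\Pi_ja_i\Pi_iD^{1/2})\,(\Pi_iD^{1/p-1/2})\,(\Pi_ib_j^*\Pi_jD^{1/q})\bigr).
$$
Let $x_{ij}=d^{1/2}\|\Pi_ja_i\Pi_iD^{1/2}\|_2$ and $\eta_j=d^{1/q}b_j^*\Pi_jD^{1/q}$. By H\"older's inequality,
$$
2^{-1/2}=d\,|s_{ij}|\leq x_{ij}\,\|\Pi_i\eta_j\|_q .
$$
But $\|\eta_j\|_q\leq1$, and $x_{i3}^2+x_{i4}^2\leq1$ because $\Pi_3\Pi_4=0$. Hence $\|\Pi_i\eta_j\|_q=\|\eta_j\|_q=1$ for all $(i,j)\in\Gamma$. By Lemma \ref{lem convex} (2), $\Pi_1\eta_3=\eta_3=\Pi_2\eta_3$. This is impossible, since $\Pi_1\Pi_2=0$.
\end{proof}

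\begin{remark}
Without unitality, complete dilatability also depends on the exponent. For $p<2$ let $m^0_{ij}=\tau_d(g_ig_j^*)+s^0_{ij}$. By \eqref{main terms} and Corollary \ref{cor Schur}, $T_{m^0}$ is completely $p$-dilatable. If it were completely $r$-dilatable for some $p<r<2$, the proof of \eqref{orientation} would give $d\gamma\leq(k+\lambda)^{1/r}(k+1-\lambda)^{1-1/r}$ for some $\lambda\in[0,1]$. Replacing $\lambda$ by $\max(\lambda,1-\lambda)$, we would obtain $\lambda\in[\frac12,1]$ with
$$
d\gamma\leq(k+\lambda)^{1/r}(k+1-\lambda)^{1-1/r}\leq(k+\lambda)^{1/p}(k+1-\lambda)^{1/q}\leq d\gamma.
$$
The second inequality is strict unless $\lambda=\frac12$ and the third is strict unless $\lambda=1$, so this cannot happen.
\end{remark}

\end{document}
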